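\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\ib}{\bar{\imath}}
\newcommand{\jb}{\bar{\jmath}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}

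\begin{document}

\title{Good filtrations for diagram involutions of Kac--Moody algebras:
Brundan's conjecture beyond finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ be a symmetrizable Kac--Moody algebra, let $\s$ be an involution of its Dynkin
diagram that flips no edge, and let $\h$ be the folded algebra, generated by the orbit sums
of the Chevalley generators. We suppose that the diagram is a forest or is of affine type.
More generally, it is enough that $\s$ stabilize no connected component of the set of nodes
that it moves. We prove that every Weyl module of $\g$ over $\ZZ$ is filtered by Weyl modules
of $\h$, so that dual Weyl modules restrict to modules with a good filtration in every
characteristic. In finite type this is part of a conjecture of J. Brundan, whose case by case
proof was completed by W. van der Kallen. Our argument constructs a basis of the
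$\h$-highest weight vectors that is adapted to all highest weights and all fields at once.
The basis consists of the characters of simple modules over an extension of the quiver Hecke
algebra of $\g$.
\end{abstract}

\section*{Introduction}

\paragraph{1.}
Let $H\subset G$ be connected reductive groups over an algebraically closed field. One calls
$(G,H)$ a \emph{Donkin pair} if each dual Weyl module of $G$ has a good filtration over $H$,
that is, a filtration by dual Weyl modules of $H$. In positive characteristic this is the
substitute for complete reducibility: it says that the branching multiplicities of
characteristic zero still count highest weight vectors. The basic examples are Levi subgroups
and the diagonal of $H\times H$. They are due to S. Donkin \cite{Don} in most cases and to
O. Mathieu \cite{Mat} in general. J. Brundan \cite{Bru} conjectured that the centralizer of a
graph automorphism gives a Donkin pair, and so does the centralizer of an involution when the
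characteristic is not two. The proof was completed by W. van der Kallen \cite{vdK}. It goes
through the list of pairs. The pair $(E_6,F_4)$, for instance, needs a separate argument with
canonical Frobenius splittings.

\paragraph{2.}
Weyl modules and diagram automorphisms exist for all symmetrizable Kac--Moody algebras, so the
same question arises there. When the automorphism exchanges two copies of a diagram, it is a
question about tensor products, and canonical bases answer it \cite[Theorem 14.3.2]{Lus}.
For other automorphisms, the embedding of the folded algebra does not in general come from an
embedding of quantum groups, and the canonical basis is not adapted to it. The methods of
finite type do not carry over either. They rest on explicit knowledge of finite-dimensional
fundamental modules, or on a dense orbit of $H$ in a flag variety of $G$. To our knowledge the
question was open already for the affine pairs $(E_6^{(1)},F_4^{(1)})$ and
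$(E_7^{(1)},E_6^{(2)})$, and in indefinite type.

\paragraph{3.}
Let $A=(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, and let $\g$ be its
derived Kac--Moody algebra over $\QQ$, with generators $e_i,f_i,h_i$, where
$[h_i,e_j]=a_{ij}e_j$. Let $\s$ be a permutation of $I$ with $\s^2=1$ and
$a_{\s i,\s j}=a_{ij}$. We call it \emph{admissible} if $a_{i,\s i}=0$ whenever $\s i\neq i$.
Write $\ib$ for the orbit of $i$ and $\bar I$ for the set of orbits. For admissible $\s$, the
elements
\begin{equation}\label{eq:fold}
E_{\ib}=\sum_{i\in\ib}e_i,\qquad F_{\ib}=\sum_{i\in\ib}f_i,\qquad H_{\ib}=\sum_{i\in\ib}h_i
\end{equation}
satisfy the Chevalley and Serre relations of the symmetrizable matrix
$\bar a_{\ib\jb}=\sum_{i\in\ib}a_{ij}$. They define a homomorphism $\h\to\g$ from the derived
Kac--Moody algebra $\h$ of this matrix.

For a dominant weight $\lambda=(\lambda_i)\in\NN^I$, the \emph{Weyl module} $V(\lambda)$ is the
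lattice generated by a highest weight vector, under the divided powers $f_i^{(t)}$, in the
simple $\g$-module of highest weight $\lambda$. For a field $\kk$, the \emph{dual Weyl module}
$\nabla_\kk(\lambda)$ is the graded contravariant dual of $V(\lambda)\otimes\kk$. We write
$V^\h(\mu)$ and $\nabla^\h_\kk(\mu)$ for the same objects attached to $\h$. A \emph{Weyl
filtration} over $\h$ is an exhaustive sequence $0=M_{-1}\subset M_0\subset M_1\subset\cdots$ of
subgroups, stable under all $E_{\ib}^{(t)}$ and $F_{\ib}^{(t)}$, whose successive quotients are
finite direct sums of modules $V^\h(\mu)$.

Let $J\subset I$ be the set of fixed nodes. Our main hypothesis is
\begin{equation}\label{eq:star}
\text{no connected component of the Dynkin diagram of } I\setminus J \text{ is stable under }\s.
\tag{$*$}
\end{equation}
It implies that $\s$ is admissible. Conversely, it holds for every admissible $\s$ when the
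diagram is a forest (multiple bonds are allowed).

\begin{theo}\label{theo:main}
Suppose that $\s$ satisfies \eqref{eq:star}, or that $A$ is of affine type and $\s$ is
admissible. Then every $V(\lambda)$ has a Weyl filtration over $\h$. In particular, over any
field $\kk$, the module $\nabla_\kk(\lambda)$ has a separated descending filtration whose
quotients are modules $\nabla^\h_\kk(\mu)$, with the multiplicities of characteristic zero.
\end{theo}

The theorem comes from a more precise statement. In Section \ref{sec:mirror} we define
\emph{mirror modules}. They are modules over the quiver Hecke algebra of $\g$ with one more
operator. Such a module is graded by words in the alphabet $I$. Let $\bB$ be the set of
isomorphism classes of simple mirror modules in which no word begins with a letter of $J$. Each
$L\in\bB$ has a content in $\NN\bar I$ and a character $\ch L$. We write $\e_i^*(L)$ for the
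largest number of consecutive letters $i$ at the end of a word of $L$.

\begin{theo}\label{theo:basis}
Suppose that $\s$ satisfies \eqref{eq:star}, and normalize signs as in Section
\ref{sec:notation}. For every field $\kk$ and every dominant weight $\lambda$, the family
\[
\big(\ch L \;:\; L\in\bB,\ \e_i^*(L)\leq\lambda_i \text{ for all } i\in I\big)
\]
is a basis of the space of vectors of $\nabla_\kk(\lambda)$ killed by all $E_{\ib}^{(t)}$,
$t\geq1$.
\end{theo}

Let $\bar\lambda$ denote the restriction of $\lambda$ to $\h$.

\begin{cor}\label{cor:main}
\begin{enumerate}
\item[(i)] Under the hypotheses of Theorem \ref{theo:main}, the restriction map
$\nabla_\kk(\lambda)\to\nabla_\kk^\h(\bar\lambda)$ is surjective over every field.
\item[(ii)] Suppose that the diagram is a forest. Theorem \ref{theo:main} remains true if the
sums \eqref{eq:fold} run over the orbits of a $2$-group of diagram automorphisms, provided that
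no orbit contains two adjacent nodes.
\end{enumerate}
\end{cor}

\begin{rem}
Among the affine pairs covered are $(A_{2n-1}^{(1)},C_n^{(1)})$, $(D_{n+1}^{(1)},B_n^{(1)})$,
$(D_{2n}^{(1)},A_{2n-1}^{(2)})$, $(E_6^{(1)},F_4^{(1)})$ and $(E_7^{(1)},E_6^{(2)})$. In finite
type Theorem \ref{theo:main} is not new. There we obtain a single proof for tensor products
and for the pairs $(A_{2n-1},C_n)$, $(D_{n+1},B_n)$ and $(E_6,F_4)$.
\end{rem}

\begin{rem}
Theorem \ref{theo:basis} contains a branching rule without cancellation. The number of
$\h$-components of $V(\lambda)\otimes\QQ$ whose highest weight vector has degree
$\beta\in\NN\bar I$ is the number of $L\in\bB$ of content $\beta$ with
$\e_i^*(L)\leq\lambda_i$ for all $i$. For several pairs of finite type, polyhedral models of
the branching algebra have been obtained by J. Fei \cite{Fei} by a different method.
\end{rem}

\paragraph{4.}
We use the quiver Hecke algebras of M. Khovanov and A. Lauda \cite{KL1,KL2} and R. Rouquier
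\cite{Rou}. The idea of adding a generator that applies an involution to the first letter of a
word, subject to a braid relation of type B, is due to M. Varagnolo and E. Vasserot \cite{VV}.
They used it to categorify the modules introduced by N. Enomoto and M. Kashiwara \cite{EK}; see
also \cite{Prz}. Our version differs in two ways. The new generator commutes with the
polynomial generators, and it is zero when the first letter is fixed. Both choices are used
in Lemma \ref{lem:induction}, which is what allows us to reach the folded algebra. The proof of
Lemma \ref{lem:peel} adapts a classical argument for affine Hecke algebras, for which see
\cite[Chapter 5]{Kle} and \cite[Section 3.2]{KL1}.

The equations $E_{\ib}^{(t)}\phi=0$ are imposed in two stages. For an orbit with two elements,
the equation is forced by the new generator, which gives an isomorphism between two
restrictions of the module. Hypothesis \eqref{eq:star} lets us construct enough modules to
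obtain all the solutions. For a fixed node, we show that the equation selects a subset of the
simple modules. Here we use a theorem of A. Lauda and M. Vazirani \cite{LV}.

\paragraph{5.}
We do not treat all diagram automorphisms. Three cases are left open outside finite type:
automorphisms such as triality, involutions that flip an edge (where the prime $2$ has to be
inverted), and admissible involutions of non-affine diagrams that violate \eqref{eq:star}.

\paragraph{6.}
Section \ref{sec:mirror} introduces mirror modules, and Section \ref{sec:basis} proves Theorem
\ref{theo:basis}. Section \ref{sec:weyl} relates Weyl filtrations to coinvariants for an
arbitrary symmetrizable algebra. Theorem \ref{theo:main} and Corollary \ref{cor:main} are
deduced in Section \ref{sec:conclusion}. One family of affine involutions violates
\eqref{eq:star}, and it is treated in the Appendix.

\paragraph{7.}
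Two fields occur, and they are unrelated. Modules over quiver Hecke algebras are always complex
and finite-dimensional, and the polynomial generators act nilpotently on them. Their characters
are integral, and we form linear combinations of these characters over an arbitrary field $\kk$.

\section{Mirror modules}\label{sec:mirror}

\subsection{General notation}\label{sec:notation}

In Sections \ref{sec:mirror} and \ref{sec:basis} we assume \eqref{eq:star}.

\begin{enumerate}
\item[-] We put $D=I\setminus J$. We choose one component of $D$ from each pair exchanged by
$\s$, and we call $K$ the union of the chosen components. Thus $D=K\sqcup\s K$, and no edge
joins $K$ to $\s K$.

\item[-] The \emph{content} of a word $\bi=(i_1,\dots,i_n)\in I^n$ is
$\ib_1+\dots+\ib_n\in\NN\bar I$. For $c\in J$ we have $a_{c,\s i}=a_{ci}$. The integer
\[
w_c(\beta)=-\sum_{a=1}^n a_{c,i_a}
\]
therefore depends only on the content $\beta$ of $\bi$.

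\item[-] Let $U$ be the subring of the enveloping algebra of $\g$ generated by the $f_i^{(t)}$.
It is an $\NN I$-graded cocommutative Hopf algebra, free of finite rank in each degree. Let
$\A$ be its graded dual, and $\A_\kk=\A\otimes\kk$. For $\phi\in\A_\kk$ we set
\[
(\partial_i^{(t)}\phi)(u)=\phi(f_i^{(t)}u),\qquad
(\partial_i^{*(t)}\phi)(u)=\phi(uf_i^{(t)}).
\]
The starred operators commute with the unstarred ones. For $\phi\neq0$, let $\e_i(\phi)$ be the
largest $t$ with $\partial_i^{(t)}\phi\neq0$, and define $\e_i^*(\phi)$ in the same way.

\item[-] By \cite[Theorems 14.3.2 and 14.4.11]{Lus}, specialized at $1$, we have
\begin{equation}\label{eq:presentation}
V(\lambda)=U\Big/\sum_{i\in I}\ \sum_{t>\lambda_i}Uf_i^{(t)}.
\end{equation}
Hence $\nabla_\kk(\lambda)$ consists of $0$ and the $\phi\in\A_\kk$ with
$\e_i^*(\phi)\leq\lambda_i$ for all $i$. The element $e_i^{(t)}$ acts on it by
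$\partial_i^{(t)}$.

\item[-] For $k\in K$ we replace \eqref{eq:fold} by
\[
E_{\bar k}=e_k-e_{\s k},\qquad F_{\bar k}=f_k-f_{\s k}.
\]
This is harmless. The two actions of $\h$ on $V(\lambda)$ are intertwined by the automorphism
of the lattice that multiplies the part of degree $\sum n_i\,i$ by
$(-1)^{\sum_{i\in\s K}n_i}$.
\end{enumerate}

\subsection{Quiver Hecke algebras}

Put $Q_{ii}=0$. For $i\neq j$, put $Q_{ij}=1$ if $a_{ij}=0$, and
$Q_{ij}(u,v)=u^{-a_{ij}}+v^{-a_{ji}}$ otherwise. We have
\begin{equation}\label{eq:sameQ}
Q_{\s i,c}=Q_{ic}\qquad(i\in D,\ c\in J).
\end{equation}
The $\CC$-algebra $R_n$ is generated by orthogonal idempotents $1_\bi$ ($\bi\in I^n$) with sum
$1$, by elements $x_1,\dots,x_n$ that commute with each other and with the $1_\bi$, and by
elements $\tau_1,\dots,\tau_{n-1}$. With $s_a=(a\ a{+}1)$, the other relations are
\begin{gather*}
\tau_a1_\bi=1_{s_a\bi}\tau_a,\qquad
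\tau_a\tau_b=\tau_b\tau_a\quad(|a-b|>1),\qquad
\tau_a^21_\bi=Q_{i_ai_{a+1}}(x_a,x_{a+1})1_\bi,\\
(\tau_ax_b-x_{s_a(b)}\tau_a)1_\bi=\delta_{i_a,i_{a+1}}(\delta_{b,a+1}-\delta_{b,a})1_\bi,\\
(\tau_{a+1}\tau_a\tau_{a+1}-\tau_a\tau_{a+1}\tau_a)1_\bi=\delta_{i_a,i_{a+2}}
\frac{Q_{i_ai_{a+1}}(x_a,x_{a+1})-Q_{i_ai_{a+1}}(x_{a+2},x_{a+1})}{x_a-x_{a+2}}\,1_\bi .
\end{gather*}
The \emph{reversal} is the automorphism of $R_n$ that reverses the words, sends $x_a$ to
$x_{n+1-a}$, and sends $\tau_a$ to $\pm\tau_{n-a}$. The sign is minus exactly when the two
letters being exchanged are equal.

The \emph{words} of a module $M$ are the $\bi$ with $1_\bi M\neq0$. We write $\e_i(M)$ for the
largest $t$ such that a word of $M$ begins with $i^t$, and $\e_i^*(M)$ for the largest $t$ such
that a word ends with $i^t$. The sum of the $1_\bi$ over the words that begin with $i$ is
denoted by $1_{i*}$, and the sum over those that end with $i^m$ by $1_{*i^m}$. We write
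$M\circ P$ for the module induced from $R_a\otimes R_b$ to $R_{a+b}$. We use four known facts.
The first three are in \cite{KL1,KL2}, and the last is in \cite[Section 6]{LV}.

\begin{enumerate}
\item[(R1)] Choose a reduced expression of each $w\in\mathfrak S_n$, and let $\tau_w$ be the
corresponding product. The elements $\tau_wx_1^{b_1}\cdots x_n^{b_n}1_\bi$ form a basis of
$R_n$. Hence $M\circ P=\bigoplus_d\tau_d(M\otimes P)$, where $d$ runs over the shuffles.

\item[(R2)] Each module $M$ has a character $\ch M\in\A$, given by
$(\ch M)(f_{i_1}\cdots f_{i_n})=\dim1_\bi M$. One has $\ch(M\circ P)=\ch M\cdot\ch P$. The
characters of the simple modules form a $\ZZ$-basis of $\A$.

\item[(R3)] There is a unique simple module $L(i^m)$ whose only word is $i^m$. It has dimension
$m!$ and is isomorphic to $L(i)\circ\dots\circ L(i)$.

\item[(R4)] Let $c\in J$, and let $N$ be a simple module of content $\beta$ with
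$\e_c(N)=\e_c^*(N)=0$. Then $N\circ L(c^m)$ has a unique simple quotient $N_1$. One has
$\e_c(N_1)=0$ if and only if $m\leq w_c(\beta)$.
\end{enumerate}

The references work with graded modules. This makes no difference, since a simple module on
which the $x_a$ are nilpotent factors through a finite-dimensional graded quotient of $R_n$,
and can therefore be graded.

\subsection{The mirror operator}

For a nonempty word we put $s_0\bi=(\s i_1,i_2,\dots,i_n)$. Together with the $s_a$, this
defines an action on $I^n$ of the group $W_n$ of signed permutations.

\begin{defi}
A mirror module on $n$ strands is an $R_n$-module with a linear operator $\pi$ such that:
\begin{enumerate}
\item[(M1)] $\pi1_\bi=1_{s_0\bi}\pi$; moreover $\pi1_\bi=0$ if $i_1\in J$, and
$\pi^21_\bi=1_\bi$ if $i_1\in D$;
\item[(M2)] $\pi$ commutes with $x_1,\dots,x_n$ and with $\tau_2,\dots,\tau_{n-1}$;
\item[(M3)] $\pi\tau_1\pi\tau_11_\bi=\pm\tau_1\pi\tau_1\pi1_\bi$, where the sign is minus
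exactly when $\ib_1=\ib_2$.
\end{enumerate}
For $n=0$ we set $\pi=0$.
\end{defi}

\subsection{Comments}

\begin{enumerate}
\item[-] Mirror modules are modules over the algebra $R_n^\s$ generated by $R_n$ and $\pi$ with
these relations. The words, the character, and the numbers $\e_i$ and $\e_i^*$ of a mirror
module are those of the underlying $R_n$-module. All the words of a simple mirror module have
the same content.

\item[-] If $i_1$ or $i_2$ lies in $J$, both sides of (M3) vanish by (M1).

\item[-] The identity permutation satisfies \eqref{eq:star}, and its mirror modules are just the
$R_n$-modules. What we prove for mirror modules therefore applies to $R_n$-modules too.

\item[-] For a mirror module $M$, the space $1_{*i^m}M$ is a module over
$R^\s_{n-m}\otimes R_m$, the second factor acting on the last $m$ strands.

\item[-] As an example, take $A_3$ with $\s=(1\ 3)$. The set $\bB$ contains a module of
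dimension two with words $(1)$ and $(3)$, and another with words $(1,2)$ and $(3,2)$. They
give the five-dimensional $\mathfrak{sp}_4$-component of the adjoint representation of
$\mathfrak{sl}_4$, and the symplectic form in the second fundamental representation.
\end{enumerate}

\section{A basis of highest weight vectors}\label{sec:basis}

\subsection{Two lemmas}

The first lemma removes letters from the end of a simple mirror module. The second one adds
letters.

\begin{lem}\label{lem:peel}
Let $L$ be a simple mirror module on $n$ strands, let $i\in I$, and suppose that
$m=\e_i^*(L)\geq1$.
\begin{enumerate}
\item[(i)] We have $1_{*i^m}L\simeq L'\boxtimes L(i^m)$ for a simple mirror module $L'$ with
$\e_i^*(L')=0$. In particular $\partial_i^{*(m)}\ch L=\ch L'$.
\item[(ii)] The module $L$ is determined up to isomorphism by $i$, $m$ and $L'$.
\item[(iii)] If $c\in J$, $c\neq i$ and $\e_c(L')=0$, then $\e_c(L)=0$.
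\end{enumerate}
\end{lem}

\begin{lem}\label{lem:induction}
Let $M$ be a mirror module on $a$ strands.
\begin{enumerate}
\item[(i)] Let $P$ be an $R_b$-module none of whose words begins with a letter of $D$. Then
$M\circ P$ has a structure of mirror module, functorial in $M$, for which
$\pi(v\otimes p)=\pi v\otimes p$ for $v\in M$ and $p\in P$.
\item[(ii)] Let $c\in J$, and suppose that $\e_c(M)=0$. Put $X=M\circ L(c)$. Then the submodule
$R_{a+1}1_{c*}X$ is stable under $\pi$.
\end{enumerate}
\end{lem}

\subsubsection{Proof of Lemma \ref{lem:peel}}

Put $\tau_0=\pi$ and $e=1_{*i^m}$.

\begin{enumerate}
\item Filter $R_n^\s$ by the number of factors $\tau_0,\dots,\tau_{n-1}$. Modulo shorter
products, the $x_b$ can be moved to the right, the squares $\tau_a^2$ vanish, and the braid
relations of $W_n$ hold up to sign on each $1_\bi$. By Tits' solution of the word problem in
Coxeter groups, $R_n^\s$ is spanned by the elements $\tau_wx_1^{b_1}\cdots x_n^{b_n}1_\bi$ with
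$w\in W_n$. This holds for any choice of one reduced expression for each $w$.

\item Let $\mathcal D$ be the set of minimal representatives of the left cosets of the
parabolic subgroup $W_{n-m}\times\mathfrak S_m$. These are the signed permutations $d$ with
\[
0<d(1)<\dots<d(n-m),\qquad d(n-m+1)<\dots<d(n).
\]
Choose reduced expressions adapted to this coset decomposition. Let $X$ be any mirror module
on $n$ strands, and let $N$ be an $R_{n-m}^\s\otimes R_m$-submodule of $eX$. Step 1 gives
\begin{equation}\label{eq:span}
R_n^\s N=\sum_{d\in\mathcal D}\tau_dN.
\end{equation}
The word $d(\bj,i^m)$ is obtained by inserting $m$ letters into $\bj$. For $a>n-m$, the letter
inserted in position $|d(a)|$ is $i$ if $d(a)>0$, and it is $\s i$ if $d(a)<0$. If $i\in J$ and
some $d(a)$ is negative, then $\tau_d1_{(\bj,i^m)}=0$, because one of the factors $\pi$ is
applied to a word beginning with $i$.

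\item Suppose in addition that $\e_i^*(X)\leq m$. For each word $(\bj,i^m)$ of $N$, the word
$\bj$ does not end with $i$. If $d(\bj,i^m)$ ends with $i^m$, then $\bj$ must occupy the first
$n-m$ positions, so $d$ fixes $1,\dots,n-m$. If moreover $\tau_d1_{(\bj,i^m)}\neq0$, then step 2
shows that no $d(a)$ is negative, whether $i\in D$ or $i\in J$. Hence $d=1$. By
\eqref{eq:span},
\begin{equation}\label{eq:eRN}
eR_n^\s N=N.
\end{equation}

\item Take $X=L$. If $N\neq0$, then $R_n^\s N=L$, and \eqref{eq:eRN} gives $N=eL$. Thus $eL$ is
simple. By (R3) it has the form $L'\boxtimes L(i^m)$ with $L'$ simple, and
$\e_i^*(L')=0$ by the maximality of $m$. Since $\dim L(i^m)=m!$, the formula for the character
follows. This proves (i). By \eqref{eq:span}, a word of $L$ begins with $i$, with $\s i$, or
with the first letter of a word of $L'$. This proves (iii).

\item Suppose that $L_1$ and $L_2$ give the same $i$, $m$ and $L'$. Apply \eqref{eq:eRN} to
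$X=L_1\oplus L_2$ and to the graph $N$ of an isomorphism $eL_1\to eL_2$. It shows that
$R_n^\s N$ is a proper submodule of $X$. This submodule maps onto both $L_1$ and $L_2$, so it
is isomorphic to both. This proves (ii).\qed
\end{enumerate}

\subsubsection{Proof of Lemma \ref{lem:induction}}

If $a=0$ we take $\pi=0$, and there is nothing to prove. Suppose that $a\geq1$.

\begin{enumerate}
\item We prove (i). Put $n=a+b$. Let $R_{n-1}$ act on the strands $2,\dots,n$, and let
$R_{a-1}$ act on the strands $2,\dots,a$. Take $i\in D$. No word of $P$ begins with $i$, so only
the shuffles that fix $1$ contribute to $1_{i*}(M\circ P)$. By (R1), the natural map
\[
(1_{i*}M)\circ P\longrightarrow1_{i*}(M\circ P)
\]
is an isomorphism of $\CC[x_1]\otimes R_{n-1}$-modules, where on the left $1_{i*}M$ is regarded
as a $\CC[x_1]\otimes R_{a-1}$-module. The map $\pi\colon1_{i*}M\to1_{\s i*}M$ is an
isomorphism of such modules. It therefore induces an isomorphism
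\[
\pi\colon1_{i*}(M\circ P)\to1_{\s i*}(M\circ P).
\]
We set $\pi=0$ on the words that begin in $J$. Then (M1) and (M2) hold, and the construction is
functorial.

It remains to check (M3) on the sum $Y$ of the word spaces with $i_1,i_2\in D$. In a shuffle
that contributes to $Y$, the first two letters both come from $M$, since otherwise one of them
would be the first letter of a word of $P$. Hence $Y=0$ if $a=1$. If $a\geq2$, then $Y$ is
generated by $Y\cap(M\otimes P)$ under $\tau_3,\dots,\tau_{n-1}$. These operators commute with
$\pi$ and $\tau_1$ and do not change the first two letters. On $M\otimes P$, the operators
$\pi$ and $\tau_1$ act through $M$, where (M3) holds.

\item We prove (ii). Put $n=a+1$, $R'=R_1\otimes R_{n-1}\subset R_n$ and $S=R_n1_{c*}X$.
Since no word of $M$ begins with $c$, (R1) gives
\[
1_{c*}X=\tau_1\tau_2\cdots\tau_a(M\otimes L(c)).
\]
This space is stable under $R'$. By (R1) again, $R_n=R'+R'\tau_1R'$, so that
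$S=1_{c*}X+R'\tau_11_{c*}X$. For $i\in D$ we obtain
\begin{align*}
1_{i*}S&=R'\,\tau_1^2\,\tau_2\cdots\tau_a\big(1_{i*}M\otimes L(c)\big)\\
&=(\CC[x_1]\otimes R_{n-1})\,Q_{ic}(x_1,x_2)\,\tau_2\cdots\tau_a\big(1_{i*}M\otimes L(c)\big).
\end{align*}
The operator $\pi$ commutes with all the operators in front of the last parenthesis, and it
maps $1_{i*}M\otimes L(c)$ onto $1_{\s i*}M\otimes L(c)$. By \eqref{eq:sameQ}, it maps
$1_{i*}S$ onto $1_{\s i*}S$. For $i\in J$ it kills $1_{i*}S$. Thus $\pi S\subset S$.\qed
\end{enumerate}

\subsection{Independence of characters}

\begin{prop}\label{prop:perfect}
Let $\phi=\sum a_L\ch L$ be a nonempty sum over pairwise non-isomorphic simple mirror modules
on $n$ strands, with all $a_L\in\kk\setminus\{0\}$. Then $\phi\neq0$ in $\A_\kk$, and
\[
\e_i^*(\phi)=\max_L\e_i^*(L)\qquad\text{for all }i\in I.
\]
The same holds for sums over simple $R_n$-modules. For those one also has
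$\e_i(\phi)=\max_L\e_i(L)$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Let $m=\max_L\e_i^*(L)$. Then
$\partial_i^{*(t)}\phi=0$ for $t>m$. If $m\geq1$, Lemma \ref{lem:peel} gives
\begin{equation}\label{eq:top}
\partial_i^{*(m)}\phi=\sum_{\e_i^*(L)=m}a_L\ch L',
\end{equation}
and the $L'$ are pairwise non-isomorphic. This sum is nonzero by induction. Since $n\geq1$, we
have $m\geq1$ for at least one $i$. Hence $\phi\neq0$, and the formula holds for every $i$.
Taking $\s=1$ gives the statement for $R_n$-modules, and the reversal turns it into the
statement about $\e_i$.
\end{proof}

\subsection{The moved nodes}

Let $\A_\kk^K$ be the space of $\phi\in\A_\kk$ that vanish on $F_{\bar k}^{(t)}U$ for all
$k\in K$ and $t\geq1$.

\begin{prop}\label{prop:moved}
The characters of the simple mirror modules form a basis of $\A_\kk^K$.
\end{prop}

\begin{proof}
For a mirror module $M$, the operator $\pi$ gives $\dim1_\bi M=\dim1_{s_0\bi}M$. Thus $\ch M$
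vanishes on $F_{\bar k}(U\otimes\QQ)$, hence on every $F_{\bar k}^{(t)}U$, and its image lies in
$\A_\kk^K$. Independence is Proposition \ref{prop:perfect}. It remains to show that $\A_\kk^K$
is spanned by characters of mirror modules.

\begin{enumerate}
\item We first describe $\A^K_\kk$. For $X\subset I$, let $U_X$ be the part of $U$ with degrees
in $\NN X$. It is both a Hopf subalgebra and a Hopf quotient of $U$. Let
$\A_X\subset\A_\kk$ be its graded dual over $\kk$, and let $\bN_X=\operatorname{Spec}\A_X$,
an affine group scheme. Then $\bN_I$ is the semidirect product of $\bN_D$ and the kernel of the
retraction $\bN_I\to\bN_D$. Multiplication therefore gives an isomorphism
\[
\A_D\otimes\A^+\simeq\A_\kk,
\]
where $\A^+$ is the algebra of functions invariant under left translation by $\bN_D$. This
algebra is the common kernel of the $\partial_i^{(t)}$ with $i\in D$ and $t\geq1$. By (R2) and
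Proposition \ref{prop:perfect}, it is spanned by the characters of the simple $R_b$-modules $P$
none of whose words begins in $D$.

Since no edge joins $K$ to $\s K$, we have $\bN_D=\bN_K\times\bN_{\s K}$. Identify the two
factors by $f_k\mapsto-f_{\s k}$. Then $\A_\kk^K$ is the algebra of functions invariant under
left translation by the diagonal. Hence
\[
\A_\kk^K=(\A_D\cap\A_\kk^K)\otimes\A^+ .
\]
The first factor consists of the pull-backs $\psi^\sharp$ of the functions $\psi\in\A_K$ along
the map $(g,g')\mapsto g'^{-1}g$. For $\bi\in D^a$, define $\bi^\flat\in K^a$ as follows: take
the subword of letters in $\s K$, reverse it, apply $\s$, and then append the subword of
letters in $K$. The sign of the antipode cancels the sign of our identification, so that
\[
\psi^\sharp(f_{i_1}\cdots f_{i_a})=\psi(f_{i^\flat_1}\cdots f_{i^\flat_a}).
\]

\item Let $N$ be an $R_a$-module with words in $K^a$. We construct a mirror module $N^\sharp$
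with character $(\ch N)^\sharp$. Put $1_\bi N^\sharp=1_{\bi^\flat}N$ for $\bi\in D^a$, and let
the other word spaces be zero. Let $p(r)$ be the position in $\bi^\flat$ of the $r$-th letter
of $\bi$. On $1_\bi N^\sharp$, we let $x_r$ act as $x_{p(r)}$, and we let $\tau_r$ act as
\[
\begin{cases}
\tau_{p(r)}&\text{if }i_r,i_{r+1}\in K,\\
(-1)^{\delta_{i_r,i_{r+1}}}\,\tau_{p(r+1)}&\text{if }i_r,i_{r+1}\in\s K,\\
\text{the identity of }1_{\bi^\flat}N&\text{otherwise.}
\end{cases}
\]
These formulas define an $R_a$-module. Indeed, they describe the direct sum over
$0\leq t\leq a$ of the modules obtained by restricting $N$ to $R_t\otimes R_{a-t}$, twisting
the first factor by $\s$ and by the reversal, and inducing back to $R_a$. Here we use that
$Q_{ij}=1$ for $i\in K$ and $j\in\s K$.

Since $(s_0\bi)^\flat=\bi^\flat$, we may let
$\pi\colon1_\bi N^\sharp\to1_{s_0\bi}N^\sharp$ be the identity. Changing $\bi$ into $s_0\bi$
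changes no $p(r)$, so (M1) and (M2) hold. On each side of (M3), one factor $\tau_1$ acts as the
identity, and the other acts as $\pm\tau_q$, where $\{q,q+1\}=\{p(1),p(2)\}$. The latter factor
exchanges two letters of $K$ on one side and two letters of $\s K$ on the other. So the two
sides are opposite if $\ib_1=\ib_2$, and equal otherwise. This is (M3).

\item By step 1 and (R2), the space $\A_\kk^K$ is spanned by the products
$\ch N^\sharp\cdot\ch P=\ch(N^\sharp\circ P)$. By Lemma \ref{lem:induction}~(i), these are
characters of mirror modules.\qedhere
\end{enumerate}
\end{proof}

\subsection{The fixed nodes}

We first extend one half of (R4) to mirror modules.

\begin{prop}\label{prop:jump}
Let $c\in J$, and let $L$ be a simple mirror module with $m=\e_c^*(L)\geq1$. Let $L'$ be the
module given by Lemma \ref{lem:peel} for $i=c$, and let $\beta'$ be its content. If
$\e_c(L')=0$ and $m\leq w_c(\beta')$, then $\e_c(L)=0$.
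\end{prop}

\begin{proof}
Put $M_0=L'$. For $t\geq0$, let $M_{t+1}$ be the quotient of $M_t\circ L(c)$ by the submodule
that $1_{c*}(M_t\circ L(c))$ generates under the quiver Hecke algebra. By Lemma
\ref{lem:induction}, each $M_t$ is a mirror module with $\e_c(M_t)=0$, and $M_m$ is a quotient
of the mirror module
\[
X=L'\circ L(c)\circ\dots\circ L(c)=L'\circ L(c^m).
\]
Induction is exact, so the kernel of $X\to M_m$ is generated, under the quiver Hecke algebra,
by vectors whose words begin with $c$.

Let $N$ be a simple quotient of $L'$ over the quiver Hecke algebra. It satisfies
$\e_c(N)=\e_c^*(N)=0$. By (R4), the simple quotient $N_1$ of $N\circ L(c^m)$ has no word
beginning with $c$. The surjection $X\to N_1$ therefore factors through $M_m$. Hence
$M_m\neq0$.

Let $L''$ be a simple quotient of the mirror module $M_m$. Since $\e_c^*(L')=0$, (R1) gives
$\e_c^*(X)=m$ and $1_{*c^m}X=L'\boxtimes L(c^m)$. This subspace is a simple module and it
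generates $X$, so it maps isomorphically onto $1_{*c^m}L''$. By Lemma \ref{lem:peel}~(ii),
$L''\simeq L$. Thus $\e_c(L)=0$.
\end{proof}

\begin{prop}\label{prop:fixed}
Let $c\in J$. Let $\phi=\sum a_L\ch L$, where $L$ runs over pairwise non-isomorphic simple
mirror modules of the same content $\beta$, and $a_L\in\kk\setminus\{0\}$. If
$\partial_c^{(t)}\phi=0$ for all $t\geq1$, then $\e_c(L)=0$ for every $L$ in the sum.
\end{prop}

\begin{proof}
We use induction on the number $n$ of strands. The terms with $\e_c(L)=0$ are killed by all
$\partial_c^{(t)}$ with $t\geq1$, so we may discard them. Suppose that some terms remain. Then
$n\geq1$, and we can choose $i$ such that $m=\max_L\e_i^*(L)\geq1$. Fix a module $L$ in the sum
with $\e_i^*(L)=m$.

The element \eqref{eq:top} is again killed by the $\partial_c^{(t)}$, because they commute with
$\partial_i^{*(m)}$. By induction, $\e_c(L')=0$. If $i\neq c$, Lemma \ref{lem:peel}~(iii) gives
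$\e_c(L)=0$, a contradiction.

Suppose that $i=c$. Then $\e_c(\phi)=0$ and $\e_c^*(\phi)=m$. Expand $\phi$ in the characters
of simple $R_n$-modules, all of which have content $\beta$. By Proposition \ref{prop:perfect},
one of these modules, say $N_1$, has $\e_c(N_1)=0$ and $\e_c^*(N_1)=m$. Lemma \ref{lem:peel}
for $\s=1$ gives $1_{*c^m}N_1\simeq N\boxtimes L(c^m)$, with $N$ simple and
$\e_c(N)=\e_c^*(N)=0$. By Frobenius reciprocity, $N_1$ is a quotient of $N\circ L(c^m)$. So
(R4) gives $m\leq w_c(\beta-m\bar c)$. The content of $L'$ is also $\beta-m\bar c$.
Proposition \ref{prop:jump} now gives $\e_c(L)=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{theo:basis}}

The vectors of $\nabla_\kk(\lambda)$ killed by all the $E_{\ib}^{(t)}$ are the $\phi\in\A_\kk$
that satisfy three conditions:
\[
\phi\in\A_\kk^K,\qquad
\partial_c^{(t)}\phi=0\quad(c\in J,\ t\geq1),\qquad
\partial_i^{*(t)}\phi=0\quad(i\in I,\ t>\lambda_i).
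\]
These conditions respect the grading by content. By Proposition \ref{prop:moved}, the first
says that $\phi$ is a linear combination of characters of simple mirror modules, and this
combination is unique. By Proposition \ref{prop:fixed}, the second says that all the modules
that occur lie in $\bB$. By Proposition \ref{prop:perfect}, the third says that they all
satisfy $\e_i^*(L)\leq\lambda_i$.\qed

\section{Weyl filtrations and coinvariants, general case}\label{sec:weyl}

\subsection{Context}

In this section $\h$ is any symmetrizable derived Kac--Moody algebra, with generators $E_{\ib}$,
$F_{\ib}$, $H_{\ib}$ indexed by $\bar I$. We write $|\beta|$ for the height of
$\beta\in\NN\bar I$. A \emph{lattice} is a graded group $M=\bigoplus_{\beta\in\NN\bar I}M_\beta$
with the following properties:
\begin{enumerate}
\item[-] each $M_\beta$ is free of finite rank, and $M\otimes\QQ$ is an integrable $\h$-module;
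\item[-] $M$ is stable under the $E_{\ib}^{(t)}$ and $F_{\ib}^{(t)}$, which have degrees $-t\ib$
and $t\ib$;
\item[-] for some weight $\mu$, each $M_\beta$ has weight $\mu-\beta$, where $\beta$ is read as a
sum of simple roots.
\end{enumerate}
The module $M\otimes\QQ$ is completely reducible by \cite[Theorem 10.7]{Kac}. Let $M_{(d)}$ be
the subgroup generated under the $F_{\ib}^{(t)}$ by the $M_\beta$ with $|\beta|\leq d$. It is also
stable under the $E_{\ib}^{(t)}$. The \emph{coinvariants} of $M$ are
\[
C(M)=M\Big/\sum_{\ib\in\bar I}\ \sum_{t\geq1}F_{\ib}^{(t)}M.
\]

\subsection{A criterion}

The next two statements are standard in finite type. We give proofs in the form that we need.

\begin{prop}\label{prop:criterion}
If $C(M)$ is torsion-free in height $d$, then there is a natural isomorphism
\[
\bigoplus_{|\beta|=d}V^\h(\mu-\beta)\otimes C(M)_\beta\ \simeq\ M_{(d)}/M_{(d-1)},
\]
where the sum runs over the $\beta$ with $C(M)_\beta\neq0$. In particular, if $C(M)$ is
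torsion-free, then $M$ has a Weyl filtration.
\end{prop}

\begin{proof}
The module $N=M_{(d)}/M_{(d-1)}$ vanishes in heights less than $d$. It is generated by its part
of height $d$, and $N_\beta=C(M)_\beta$ for $|\beta|=d$. If this group is nonzero, then it is
free, so $\nu=\mu-\beta$ is the highest weight of a component of $M\otimes\QQ$, and is
dominant.

The operator $\exp(E_{\ib})\exp(-F_{\ib})\exp(E_{\ib})$ is defined over $\ZZ$. It maps
$N_{\beta+t\ib}$ isomorphically onto $N_{\beta+(\nu_{\ib}-t)\ib}$, which is zero for
$t>\nu_{\ib}$. So $F_{\ib}^{(t)}N_\beta=0$ for $t>\nu_{\ib}$. The presentation
\eqref{eq:presentation} for $\h$ now gives a surjection from the left-hand side onto $N$. It is
bijective over $\QQ$ by complete reducibility, and its source is torsion-free. It is therefore
an isomorphism.
\end{proof}

\begin{prop}\label{prop:twothree}
Let $0\to M'\to M\to M''\to0$ be an exact sequence of lattices, and let $d\geq0$.
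\begin{enumerate}
\item[(i)] If $C(M')$ and $C(M'')$ are torsion-free in height $d$, then so is $C(M)$.
\item[(ii)] If $C(M)$ and $C(M'')$ are torsion-free in all heights at most $d$, then so is
$C(M')$.
\end{enumerate}
\end{prop}

\begin{proof}
The sequence $C(M')\to C(M)\to C(M'')\to0$ is exact, and its first map is injective over $\QQ$.
That map is therefore injective wherever $C(M')$ is torsion-free, which gives (i).

For (ii), we show by induction on $t\leq d$ that $M'\cap M_{(t-1)}=M'_{(t-1)}$. This is clear for
$t=0$. If it holds for $t$, then $0\to C(M')\to C(M)\to C(M'')\to0$ is exact in height $t$. In
particular $C(M')$ is torsion-free in height $t$. Moreover, by Proposition
\ref{prop:criterion} for $M$ and $M''$, the kernel of
$M_{(t)}/M_{(t-1)}\to M''_{(t)}/M''_{(t-1)}$ is generated by the part of $C(M')$ of height $t$.
Hence $M'\cap M_{(t)}\subset M'_{(t)}+M_{(t-1)}$, and so $M'\cap M_{(t)}=M'_{(t)}$.
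\end{proof}

\section{Conclusion: Weyl filtrations over the folded algebra}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{theo:main}]
We regard $V(\lambda)$ as a lattice for $\h$, graded by content. Suppose first that
\eqref{eq:star} holds. For every field $\kk$, the space $\Hom(C(V(\lambda))_\beta,\kk)$ is the
space of vectors of degree $\beta$ in $\nabla_\kk(\lambda)$ killed by all the $E_{\ib}^{(t)}$. By
Theorem \ref{theo:basis}, its dimension does not depend on $\kk$. The finitely generated group
$C(V(\lambda))_\beta$ is therefore torsion-free, and Proposition \ref{prop:criterion} gives a
Weyl filtration.

An automorphism of a finite tree fixes a vertex or flips an edge. So \eqref{eq:star} holds for
every admissible involution of a forest. The only affine diagrams that are not trees are the
cycles. An admissible reflection of a cycle fixes two nodes and exchanges the two remaining
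paths, so it also satisfies \eqref{eq:star}. The only admissible involution left is the
half-turn of a cycle, which is covered by Proposition \ref{prop:rotation}.

The quotients of a Weyl filtration are free over $\ZZ$. We may therefore tensor with $\kk$ and
take graded duals, which gives the last assertion of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The first step of the filtration of Proposition \ref{prop:criterion} is $V^\h(\bar\lambda)$, and
the quotient by it is torsion-free. This gives (i).

For (ii), we show by induction on the order of the group $\Gamma$ that the coinvariants are
torsion-free. Choose a central involution $\s\in\Gamma$, and let $\h$ be its folded algebra. The
diagram of $\h$ has the same underlying graph as $J\cup K$, so it is a forest. The group
$\Gamma/\langle\s\rangle$ acts on it, and no orbit contains two adjacent nodes. Folding $\h$
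along this action gives the algebra attached to $\Gamma$. The claim follows from Theorem
\ref{theo:main}, the induction hypothesis for the modules $V^\h(\mu)$, and Proposition
\ref{prop:twothree}~(i).
\end{proof}

\section{Appendix: rotations of a cycle}

Let $\g$ be of type $A^{(1)}_{r-1}$, with $I=\ZZ/r\ZZ$, and let $\ell\geq2$ divide $r$. Summing
the generators over the classes modulo $\ell$ gives a homomorphism $\h\to\g$, with $\h$ of type
$A_{\ell-1}^{(1)}$. The half-turn is the case $r=2\ell$.

\begin{prop}\label{prop:rotation}
Every Weyl module of $\g$ has a Weyl filtration over $\h$.
\end{prop}

\begin{proof}
We follow the reduction to fundamental weights used in \cite{Don}.

\begin{enumerate}
\item For $s\in I$, let $\F_s$ be the Fock space. It is the free abelian group on the set of
partitions. The operator $f_i$ adds, in all possible ways, a box whose content is congruent to
$i-s$ modulo $r$, and $e_i$ is its adjoint. This is a lattice for $\g$, and the empty partition
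has the fundamental weight $\Lambda_s$. Its restriction to $\h$ is the Fock space for the
modulus $\ell$.

The Fock space is the Grothendieck group of the $q$-Schur algebras at a primitive $r$-th root
of unity, and each pair $(e_i,f_i)$ comes from an $\mathfrak{sl}_2$-categorification
\cite[Section 7.6]{CR}. By \cite[Lemma 5.13 and Proposition 5.20]{CR}, the classes of the
simple modules form a $\ZZ$-basis with the following property. If $m$ is maximal with
$e_i^{(m)}b\neq0$, then $e_i^{(m)}b$ is a basis vector, and $b$ is determined by this vector
together with $i$ and $m$. Hence, over any field, the common kernel of the $e_i^{(t)}$ is
spanned by the basis vectors that all the $e_i$ kill over $\ZZ$. Its graded dimension does not
depend on the field, so the coinvariants of $\F_s$ for $\g$ are torsion-free. The same argument
applies to $\h$. Thus $\F_s$ has Weyl filtrations over both algebras.

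\item Write $\lambda=\Lambda_{s_1}+\dots+\Lambda_{s_k}$, and put
$M=\F_{s_1}\otimes\dots\otimes\F_{s_k}$. The exchange of two copies of a diagram satisfies
\eqref{eq:star}. By the first paragraph of the proof of Theorem \ref{theo:main}, a tensor
product of two Weyl modules therefore has torsion-free coinvariants. By Proposition
\ref{prop:twothree}~(i) and induction on $k$, the coinvariants of $M$ are torsion-free, both for
$\g$ and for $\h$. Proposition \ref{prop:criterion} for $\g$ then gives an exact sequence
\[
0\to V(\lambda)\to M\to M''\to0,
\]
where $M''$ is filtered by Weyl modules of $\g$ generated in heights at least $1$.

\item We show by induction on $d$ that, for all $\lambda$, the coinvariants of $V(\lambda)$ for
$\h$ are torsion-free in heights at most $d$. This is clear for $d=0$. If it holds for $d-1$,
then the coinvariants of $M''$ for $\h$ are torsion-free in heights at most $d$, by Proposition
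\ref{prop:twothree}~(i). Proposition \ref{prop:twothree}~(ii) gives the same for $V(\lambda)$.
We conclude by Proposition \ref{prop:criterion}.\qedhere
\end{enumerate}
\end{proof}

\begin{thebibliography}{KL2}

\bibitem[Bru]{Bru} J. Brundan, \textit{Dense orbits and double cosets}, in: Algebraic Groups and
their Representations (Cambridge, 1997), Kluwer, 1998, 259--274.

\bibitem[CR]{CR} J. Chuang and R. Rouquier, \textit{Derived equivalences for symmetric groups and
$\mathfrak{sl}_2$-categorification}, Ann. of Math. \textbf{167} (2008), 245--298.

\bibitem[Don]{Don} S. Donkin, Rational Representations of Algebraic Groups: Tensor Products and
Filtrations, Lecture Notes in Math., vol. 1140, Springer, 1985.

\bibitem[EK]{EK} N. Enomoto and M. Kashiwara, \textit{Symmetric crystals and affine Hecke algebras
of type B}, Proc. Japan Acad. Ser. A \textbf{82} (2006), 131--136.

\bibitem[Fei]{Fei} J. Fei, \textit{Symmetric branching via Laurent phenomenon algebras},
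arXiv:2609.32425.

\bibitem[Kac]{Kac} V. Kac, Infinite Dimensional Lie Algebras, third edition, Cambridge University
Press, 1990.

\bibitem[KL1]{KL1} M. Khovanov and A. Lauda, \textit{A diagrammatic approach to categorification of
quantum groups I}, Represent. Theory \textbf{13} (2009), 309--347.

\bibitem[KL2]{KL2} M. Khovanov and A. Lauda, \textit{A diagrammatic approach to categorification of
quantum groups II}, Trans. Amer. Math. Soc. \textbf{363} (2011), 2685--2700.

\bibitem[Kle]{Kle} A. Kleshchev, Linear and Projective Representations of Symmetric Groups,
Cambridge University Press, 2005.

\bibitem[LV]{LV} A. Lauda and M. Vazirani, \textit{Crystals from categorified quantum groups},
Adv. Math. \textbf{228} (2011), 803--861.

\bibitem[Lus]{Lus} G. Lusztig, Introduction to Quantum Groups, Birkh\"auser, 1993.

\bibitem[Mat]{Mat} O. Mathieu, \textit{Filtrations of $G$-modules}, Ann. Sci. \'Ecole Norm. Sup.
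\textbf{23} (1990), 625--644.

\bibitem[Prz]{Prz} T. Prze\'zdziecki, \textit{Representations of orientifold
Khovanov--Lauda--Rouquier algebras and the Enomoto--Kashiwara algebra}, Pacific J. Math.
\textbf{322} (2023).

\bibitem[Rou]{Rou} R. Rouquier, \textit{2-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem[vdK]{vdK} W. van der Kallen, \textit{Steinberg modules and Donkin pairs}, Transform.
Groups \textbf{6} (2001), 87--98.

\bibitem[VV]{VV} M. Varagnolo and E. Vasserot, \textit{Canonical bases and affine Hecke algebras of
type B}, Invent. Math. \textbf{185} (2011), 593--693.

\end{thebibliography}

\end{document}
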